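\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hb}{\mathcal{H}^{b}(M,\omega)}
\newcommand{\PR}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\Step}[1]{\smallskip\noindent\emph{#1.}\ }
\DeclareMathOperator{\Div}{div}

\title{The exact constant in the $2/3$-law for the Poisson bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Buhovsky, perturbations of size $\eps$ in the uniform norm can lower the maximum of the Poisson bracket of two functions by at most a constant times $\eps^{2/3}$. We prove that for every pair of smooth functions on a closed symplectic manifold, the largest possible drop divided by $\eps^{2/3}$ has a limit, and we identify this limit as a weighted Cheeger constant of the plane. The corresponding upper bound holds on every symplectic manifold. In particular, the optimal coefficient in Buhovsky's inequality is $(9/2)^{1/3}$. When the limit is zero, we find the true exponent.
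\end{abstract}

\noindent\emph{Keywords:} Poisson bracket, $C^0$-rigidity, displacement energy, Hofer metric, Cheeger constant.

\section{Introduction and Main Results}

\subsection{The modulus of semi-continuity of the Poisson bracket.}

This paper concerns the quantitative side of the $C^0$-rigidity of the Poisson bracket. Let $(M,\omega)$ be a symplectic manifold without boundary. We define $X_g$ by $\iota_{X_g}\omega=dg$, denote its flow by $\phi_g^t$, put $\{f,g\}=df(X_g)$, and write $\|\cdot\|$ for the uniform norm. Cardin and Viterbo \cite{CV} showed that a non-commuting pair of compactly supported functions is not a uniform limit of such pairs whose brackets tend to zero. The lower semi-continuity of $\|\{f,g\}\|$ was then proved by Zapolsky \cite{Z} on surfaces and by Entov and Polterovich \cite{EP1} in general. Buhovsky \cite{B} studied its modulus, which is defined as follows.

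\begin{defn}
Let $\Hb$ be the set of smooth functions with complete Hamiltonian flow. For $f,g\in C^\infty(M)$ put
\[
\Upsilon^+_{f,g}(\eps)=\sup\{f,g\}-\inf_{F,G}\,\sup\{F,G\},\qquad
\Upsilon_{f,g}(\eps)=\|\{f,g\}\|-\inf_{F,G}\|\{F,G\}\|,
\]
where $F\in C^\infty(M)$ and $G\in\Hb$ satisfy $\|F-f\|\le\eps$ and $\|G-g\|\le\eps$.
\end{defn}

Throughout the paper,
\[
h=\{f,g\},\qquad \Phi=-\{\{h,f\},f\}-\{\{h,g\},g\}.
\]
The main theorem of \cite{B} says that if $h$ attains its maximum at a point $x$ which is not critical for $f$ or $g$, then
\begin{equation}\label{e:B}
\limsup_{\eps\to0}\ \eps^{-2/3}\,\Upsilon^+_{f,g}(\eps)\le 6\,\Phi(x)^{1/3}.
\end{equation}
For closed $M$ and non-degenerate extrema, \cite{B} also gives a lower bound with $1/3$ in place of $6$. The optimal coefficient is left open there. Entov and Polterovich \cite[\S3.2]{EP2} gave another proof of the $2/3$-law for compactly supported functions, with the global norm $\|\Phi\|$ in place of $\Phi(x)$. Following the constants in their argument, one gets $(18\|\Phi\|)^{1/3}$ on closed manifolds and $(\frac92\|\Phi\|)^{1/3}$ on open ones.

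We determine the exact asymptotics. It turns out not to be a function of $\Phi(x)$. To state it we need the following notions.

\begin{defn}\label{D:kappa}
For $w=(w_1,w_2)\in\R^2$ put $H_w=w_1f+w_2g$ and $X_w=X_{H_w}$. At a local extremum $x$ of $h$ define the non-negative quadratic form
\[
Q_x(w)=\tfrac12\big|\{\{h,H_w\},H_w\}(x)\big|.
\]
A \emph{convex body} is a compact convex set $D\subset\R^2$ with non-empty interior. We write $|D|$ for its area and $L(D)=\int_{\partial D}(|dw_1|+|dw_2|)$ for its $\ell^1$-perimeter. For a non-negative quadratic form $Q$ on $\R^2$ put
\[
\kappa(Q)=\inf_{D}\ \frac{L(D)+\int_DQ}{|D|},
\]
the infimum being taken over all convex bodies.
\end{defn}

Our first result holds on any manifold and at any local maximum. It asks the perturbation to be small only near that point.

\begin{theorem}\label{T:upper}
Let $(M,\omega)$ be a symplectic manifold, let $f,g\in C^\infty(M)$, and let $x$ be a point of local maximum of $h$. For every neighborhood $U$ of $x$ and every $\delta>\kappa(Q_x)$ there is $\eps_0>0$ with the following property. If $0<\eps<\eps_0$, and $F\in C^\infty(M)$, $G\in\Hb$ satisfy $|F-f|\le\eps$, $|G-g|\le\eps$ on $U$, then
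\[
\sup_M\{F,G\}\ge h(x)-\delta\,\eps^{2/3}.
\]
In particular, if $x$ is a global maximum, then $\limsup_{\eps\to0}\eps^{-2/3}\,\Upsilon^+_{f,g}(\eps)\le\kappa(Q_x)$.
\end{theorem}

The examples in \cite[\S3]{B} show that the completeness of the flow of $G$ cannot be dropped, and that $\sup_M$ cannot be replaced by $\sup_U$.

Call the pair $(f,g)$ \emph{proper} if $g\in\Hb$, $m:=\sup h$ is finite, and $\{h\ge m-\delta_0\}$ is compact for some $\delta_0>0$. We then write $Z=\{h=m\}$. Every pair on a closed manifold is proper. So is every non-commuting compactly supported pair, since $h$ has zero integral. Our main result is that the bound of Theorem~\ref{T:upper} is exact. Nothing is assumed about the structure of $Z$ or about non-degeneracy.

\begin{theorem}\label{T:limit}
For every proper pair,
\[
\lim_{\eps\to0}\frac{\Upsilon^+_{f,g}(\eps)}{\eps^{2/3}}=\inf_{x\in Z}\kappa(Q_x).
\]
If $M$ is closed, then for all $f,g\in C^\infty(M)$ we also have
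\[
\lim_{\eps\to0}\frac{\Upsilon_{f,g}(\eps)}{\eps^{2/3}}=\inf\big\{\kappa(Q_x)\ :\ |h(x)|=\|h\|\big\}.
\]
\end{theorem}

To describe $\kappa$, write $Q(w)=\frac12(a_{11}w_1^2+2a_{12}w_1w_2+a_{22}w_2^2)$. For $Q=Q_x$ at a maximum,
\[
a_{11}=-\{\{h,f\},f\}(x),\qquad a_{12}=-\{\{h,f\},g\}(x),\qquad a_{22}=-\{\{h,g\},g\}(x),
\]
so that $\Phi(x)=a_{11}+a_{22}$.

\begin{prop}\label{P:values}
For every non-negative $Q$,
\begin{equation}\label{e:values}
\big(\tfrac98\big)^{1/3}\big(\sqrt{a_{11}}+\sqrt{a_{22}}\big)^{2/3}\ \le\ \kappa(Q)\ \le\ \big(\tfrac98\big)^{1/3}\big(a_{11}^{1/3}+a_{22}^{1/3}\big).
\end{equation}
The right inequality is an equality if and only if $a_{12}=0$. The left one is an equality if $a_{12}^2=a_{11}a_{22}$.
\end{prop}

\begin{cor}\label{C:constants}
\textup{(a)} If $h$ attains its maximum at $x$, then \eqref{e:B} holds with $(9/2)^{1/3}\approx1.65$ in place of $6$, whether or not $x$ is critical for $f,g$.

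\textup{(b)} Let $M$ be closed, and let $C$ be the minimum of $|\Phi|^{1/3}$ over the set $\{|h|=\|h\|\}$. Then
\[
\big(\tfrac98\big)^{1/3}C\le\lim_{\eps\to0}\frac{\Upsilon_{f,g}(\eps)}{\eps^{2/3}}\le\big(\tfrac92\big)^{1/3}C.
\]
On each manifold to which they apply, these coefficients are best possible.
\end{cor}

The only deep input is the following energy--capacity inequality of Lalonde and McDuff \cite[Theorem 1.1(i) and Remark 1.3(iii)]{LM}. Here $B^{2d}(c)\subset\R^{2d}$ is the closed ball of radius $\sqrt{c/\pi}$ centered at the origin.

\begin{prop}[\cite{LM}]\label{P:LM}
Let $W$ be any symplectic manifold of dimension $2d$, and let $\iota:B^{2d}(2c)\to W$ be a symplectic embedding. Let $\psi$ be the time-one map of a compactly supported Hamiltonian $K:W\times[0,1]\to\R$. If $\psi(\iota(B^{2d}(c)))$ is disjoint from $\iota(B^{2d}(2c))$, then $\sup K-\inf K\ge c$.
\end{prop}

The idea of displacing a thin set by the discrepancy between a perturbed and an unperturbed flow is Buhovsky's \cite{B}. The idea of following the flows of $f$ and $g$ around a small loop is due to Entov and Polterovich \cite{EP1,EP2}, whose commutators correspond to rectangular loops. Behind it is the familiar role of the bracket as the curvature of a Hamiltonian connection; see \cite{P}. We use arbitrary convex loops and lift the construction to a manifold with two more dimensions, where Proposition~\ref{P:LM} applies without any loss. The matching perturbations come from the continuous max-flow min-cut duality of Strang \cite{S}.

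\subsection{Degenerate maxima.}

The first limit in Theorem~\ref{T:limit} is zero exactly when $Q_x=0$ for some $x\in Z$. If $h$ has multiplicity $2l$ at a maximum, then \cite[Theorem 1.4.1]{B} gives the upper bound $O(\eps^{2l/(2l+1)})$. The true order is governed by the vanishing of $m-h$ along the flows of the functions $H_w$ alone.

\begin{defn}
The \emph{type} $N(x)$ of a point $x\in Z$ is the order of vanishing at $w=0$ of the function $w\mapsto m-h(\phi^1_{H_w}(x))$. Equivalently, it is the least $j\ge1$ such that $X_w^jh(x)\ne0$ for some $w$. It is an even number or $\infty$.
\end{defn}

The sets $\{x\in Z: N(x)\ge j\}$ are closed, so for a proper pair the type attains its maximum on $Z$.

\begin{theorem}\label{T:exponent}
Let $(f,g)$ be a proper pair and $N=\max_{x\in Z}N(x)$.

\textup{(a)} If $N<\infty$, there are $c_1,c_2>0$ such that for all small $\eps$,
\[
c_1\,\eps^{N/(N+1)}\le\Upsilon^+_{f,g}(\eps)\le c_2\,\eps^{N/(N+1)}.
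\]

\textup{(b)} If $N=\infty$, then $\Upsilon^+_{f,g}(\eps)=O(\eps^\alpha)$ for every $\alpha<1$.

\textup{(c)} If $M$ is closed and $h\not\equiv0$, then $\log\Upsilon^+_{f,g}(\eps)/\log\eps\to N/(N+1)$ as $\eps\to0$, where the fraction is read as $1$ for $N=\infty$.
\end{theorem}

If $M$ is closed, all the data are real analytic and $h\not\equiv0$, then $N<\infty$. Indeed, otherwise $h=m>0$ along a whole trajectory of $g$, and $f$ would be unbounded. For $N\ge4$ we obtain the exponent only, and we do not determine the leading constant.

\section{Proofs of Theorems}

We write $w\wedge w'=w_1w_2'-w_2w_1'$, so that $\{H_w,H_{w'}\}=(w\wedge w')h$. We also use the standard consequence of Taylor's formula that a smooth function $k\ge0$ on an open set satisfies $|dk|\le C\sqrt k$ on each compact subset.

\PR{Proof of Theorem \ref{T:upper}}
The plan is as follows. A path $w(t)$ in the plane determines the Hamiltonian $H_{\dot w(t)}$. We sweep out a small copy of $D$ by paths with common endpoints, and make the parameter $s$ of this family into a new coordinate. The conjugate coordinate $\sigma$ is then shifted by an integral of the Poisson bracket. If $\sup\{F,G\}$ is too small, the shifts for $(f,g)$ and for $(F,G)$ differ enough to displace a ball, although the two maps are too close in Hofer's metric for this to happen.

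We prove a more general statement, which will also serve for Theorem~\ref{T:exponent}.

\begin{prop}\label{P:key}
Let $x$ be a point of local maximum of $h$. Put $k=h(x)-h$ and, for small $w$, $E(w)=\phi^1_{H_w}(x)$. Assume that
\begin{equation}\label{e:P}
k(E(w))=P(w)+O(|w|^{N+1}),
\end{equation}
where $2\le N<\infty$ and $P$ is a homogeneous polynomial of degree $N$, possibly zero. Assume that a number $\delta$ and a convex body $D$ satisfy
\begin{equation}\label{e:D}
P<\delta\ \text{ on }D,\qquad \int_D(\delta-P)>L(D).
\end{equation}
Then for every neighborhood $U$ of $x$ there is $\eps_0>0$ such that
\[
\sup_M\{F,G\}\ge h(x)-\delta\,\eps^{N/(N+1)}
\]
whenever $0<\eps<\eps_0$, $F\in C^\infty(M)$, $G\in\Hb$, and $|F-f|\le\eps$, $|G-g|\le\eps$ on $U$.
\end{prop}

Let us see that this implies the theorem. Condition \eqref{e:P} holds with $N=2$ and $P=Q_x$. Given $\delta>\kappa(Q_x)$, take $\delta_1\in(\kappa(Q_x),\delta)$ and a convex body $D_0$ with $\int_{D_0}(\delta_1-Q_x)>L(D_0)$. The $\ell^1$-perimeter of a convex body equals the perimeter of its bounding rectangle, so $L$ is monotone under inclusion. Hence $D=D_0\cap\{Q_x\le\delta_1\}$ satisfies \eqref{e:D}.

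The proof of Proposition~\ref{P:key} needs two lemmas.

\begin{lem}\label{L:cut}
Let $G\in\Hb$ and $\sup\{F,G\}<S$, where $S>0$. For every compact set $Y\subset M$ there are compactly supported smooth functions $\tilde F,\tilde G$, equal to $F,G$ on $Y$, with $\{\tilde F,\tilde G\}\le S$.
\end{lem}

\begin{proof}
Take a bounded smooth $\alpha:\R\to\R$ with $0\le\alpha'\le1$ and $\alpha(t)=t$ on $F(Y)$. For $T>0$ take a compactly supported $\chi_0:M\to[0,1]$ equal to $1$ on $\bigcup_{|t|\le T}\phi_G^t(Y)$, and put
\[
\chi=\frac1{2T}\int_{-T}^T\chi_0\circ\phi_G^t\,dt .
\]
Then $\chi$ has compact support, $0\le\chi\le1$, $\chi=1$ on $Y$, and $|\{\chi,G\}|\le1/(2T)$. For $\tilde F=\chi\,\alpha(F)$ and large $T$ we get
\[
\{\tilde F,G\}=\chi\,\alpha'(F)\{F,G\}+\alpha(F)\{\chi,G\}\le\max(0,\sup\{F,G\})+\frac{\|\alpha\|}{2T}\le S.
\]
Let $\tilde G$ be any compactly supported function equal to $G$ near the support of $\chi$.
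\end{proof}

\begin{lem}\label{L:dE}
Under assumption \eqref{e:P}, in a chart around $x$ we have
\[
dE_w(e)=X_e(E(w))+O\big(|e|\,|w|^{1+N/2}\big),\qquad e\in\R^2.
\]
\end{lem}

\begin{proof}
The curve $y(t)=E(tw)$ solves $\dot y=X_w(y)$. Its variation $\xi(t)=\partial_\theta|_{\theta=0}E(t(w+\theta e))$ solves $\dot\xi=DX_w\,\xi+X_e$ with $\xi(0)=0$. Therefore $\zeta=\xi-tX_e(y)$ satisfies $\zeta(0)=0$ and
\[
\dot\zeta=DX_w\,\zeta+t\,(DX_w\,X_e-DX_e\,X_w)=DX_w\,\zeta\pm t\,(w\wedge e)\,X_h(y).
\]
Since $|X_h(y(t))|\le C\sqrt{k(E(tw))}=O(|w|^{N/2})$, Gronwall's inequality gives the required bound for $\zeta(1)=dE_w(e)-X_e(E(w))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:key}]
\emph{Step 1. Reductions.} Replace $M,U,x$ by $M\times\R^2$, $U\times\R^2$, $(x,0)$. With coordinates $p,q$ on the new factor, $\{p,q\}=1$, add $\lambda p$ to $f,F$ and $\lambda q$ to $g,G$. This adds $\lambda^2$ to both brackets, and affects neither $k\circ E$ nor completeness. So we may assume that $h(x)>0$.

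Shrinking $U$, we may assume that it is a relatively compact Darboux chart in which $k\ge0$ and $|dk|\le C\sqrt k$. Let $2n=\dim M$. Fix $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$ on a neighborhood $U'$ of $x$. Put
\[
r=\eps^{1/(N+1)},\qquad S=h(x)-\delta r^N,
\]
and suppose that $\sup\{F,G\}<S$. We shall reach a contradiction when $r$ is small. The required smallness and all implied constants are independent of $F$ and $G$. In particular, we assume $S>0$.

Apply Lemma~\ref{L:cut} with $Y=\overline U$, and put $\tilde f=\tilde F+\chi(f-F)$, $\tilde g=\tilde G+\chi(g-G)$. These four functions have compact support, and
\begin{equation}\label{e:tilde}
\|\tilde f-\tilde F\|\le\eps,\qquad \|\tilde g-\tilde G\|\le\eps,\qquad \{\tilde F,\tilde G\}\le S,\qquad (\tilde f,\tilde g)=(f,g)\ \text{ on }U'.
\end{equation}

\Step{Step 2. Sweeping out $D$}
Approximating $D$ from inside, we may assume that $\partial D$ is smooth. Choose $\delta'<\delta$ and numbers $\ell,c_0$ such that $P<\delta'$ on $D$ and
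\[
L(D)<2\ell<c_0<\int_D(\delta'-P).
\]
Parametrize $\partial D$ counterclockwise by a smooth map $\beta:\R/2\mathbb Z\to\R^2$ with $|\dot\beta_1|+|\dot\beta_2|\le\ell$. For $(t,s)\in[0,1]^2$ put
\[
\gamma(t,s)=(1-s)\beta(t)+s\beta(-t)\in D,\qquad J=\partial_t\gamma\wedge\partial_s\gamma .
\]
Then $\partial_s\gamma=0$ for $t=0,1$, and $|\partial_t\gamma_1|+|\partial_t\gamma_2|\le\ell$. By convexity,
\[
J=(1-s)\,\dot\beta(t)\wedge\big(\beta(-t)-\beta(t)\big)+s\,\dot\beta(-t)\wedge\big(\beta(t)-\beta(-t)\big)\ge0 .
\]
The restriction of $\gamma$ to the boundary of the square runs once around $\partial D$. By Stokes' theorem, $\iint\varphi(\gamma)J\,dt\,ds=\int_D\varphi$ for every smooth $\varphi$. The function $s\mapsto\int_0^1J\,dt$ is affine, non-negative and not identically zero, so it is positive on $(0,1)$. Consequently,
\[
\nu(s):=r^{N+2}\int_0^1\big(\delta'-P(\gamma)\big)J\,dt>0\quad(0<s<1),\qquad
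I:=\int_0^1\nu\,ds>c:=c_0r^{N+2}.
\]

\Step{Step 3. Lifting the flows}
Let $W=M\times\R\times(0,1)$, with points $(y,\sigma,s)$ and form $\omega+d\sigma\wedge ds$. For a compactly supported map $A=(A_1,A_2):M\to\R^2$ consider the Hamiltonian
\[
K^A_t(y,\sigma,s)=r\,\big\langle\partial_t\gamma(t,s),A(y)\big\rangle .
\]
Its flow $\Psi_A^t$ exists for $0\le t\le1$. Along a trajectory, $s$ is constant, $y(t)$ follows the Hamiltonian $K^A_t(\cdot,\sigma,s)$ on $M$, and $\dot\sigma=\partial_sK^A_t$. Hence
\[
\frac d{dt}\Big(r\big\langle\partial_s\gamma,A(y(t))\big\rangle\Big)=\dot\sigma-r^2J\,\{A_1,A_2\}(y(t)).
\]
Since $\partial_s\gamma$ vanishes for $t=0,1$, we obtain
\begin{equation}\label{e:shift}
\sigma(1)-\sigma(0)=r^2\int_0^1J(t,s)\,\{A_1,A_2\}(y(t))\,dt .
\end{equation}
We apply this to $\mathbf f=(\tilde f,\tilde g)$ and $\mathbf F=(\tilde F,\tilde G)$. By \eqref{e:tilde}, the map $\Psi^1_{\mathbf F}$ increases $\sigma$ by at most $r^2S\int_0^1J\,dt$ at every point of $W$.

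\Step{Step 4. The unperturbed trajectories}
Let $\iota_0:B^{2n}(2c)\to U'$ be the translation of the standard ball to the center $E(r\beta(0))$ in our chart. Its radius is $O(r^{1+N/2})$. Consider a trajectory of $\Psi^t_{\mathbf f}$ with $y(0)$ in this ball. As long as $y(t)\in U'$, we have $\dot y=X_{r\partial_t\gamma}(y)$. By Lemma~\ref{L:dE}, the curve $t\mapsto E(r\gamma(t,s))$ solves the same equation up to an error $O(r^{2+N/2})$. Gronwall's inequality shows that $y(t)$ stays in $U'$ and that
\[
|y(t)-E(r\gamma(t,s))|=O(r^{1+N/2}).
\]
At the point $E(r\gamma)$ we have $k=r^NP(\gamma)+O(r^{N+1})$ and $|dk|=O(r^{N/2})$. Thus $k(y(t))=r^NP(\gamma)+O(r^{N+1})$, and for small $r$,
\[
h(y(t))\ge S+r^N\big(\delta'-P(\gamma(t,s))\big).
\]
Put $\psi_t=(\Psi^t_{\mathbf F})^{-1}\circ\Psi^t_{\mathbf f}$. Combining the last inequality with Step 3, we conclude that $\psi_1$ preserves $s$, and increases $\sigma$ by at least $\nu(s)$ whenever $y\in\iota_0(B^{2n}(2c))$.

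\Step{Step 5. Displacement}
The coordinates $\sigma'=\sigma/\nu(s)$, $s'=\int_0^s\nu$ identify $\R\times(0,1)$ symplectically with $\R\times(0,I)$. Since $c<I$, we can choose a smooth closed disc of area $c$ in $(0,1)\times(0,I)$, lying in the interior of a smooth closed disc of area $2c$ in $(-\infty,1)\times(0,I)$. By Moser's theorem there is a symplectic embedding $\iota_1$ of $B^2(2c)$ onto the larger disc which takes $B^2(c)$ onto the smaller one.

Let $\iota$ be the restriction of $\iota_0\times\iota_1$ to $B^{2n+2}(2c)$. On the image of $\iota$ we have $\sigma'<1$. On $\psi_1(\iota(B^{2n+2}(c)))$ we have $\sigma'>1$ by Step 4. So these two sets are disjoint.

The isotopy $\psi_t$ is generated by $(K^{\mathbf f}_t-K^{\mathbf F}_t)\circ\Psi^t_{\mathbf F}$, whose absolute value is at most $r\ell\eps=\ell r^{N+2}$. Multiply this Hamiltonian by a compactly supported function with values in $[0,1]$, equal to $1$ near $\bigcup_{t}\psi_t(\iota(B^{2n+2}(c)))$. The image of the ball under the time-one map does not change. Proposition~\ref{P:LM} now gives $2\ell r^{N+2}\ge c=c_0r^{N+2}$, contrary to the choice of $c_0$.
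\end{proof}

This completes the proof of Theorem~\ref{T:upper}.\qed

\PR{Proof of Theorem \ref{T:limit}}
The upper bounds follow from Theorem~\ref{T:upper}. At a minimum of $h$ we apply it to the pair $(-f,g)$; this changes $Q_x$ by a reflection in a coordinate axis, which preserves $\kappa$.

For the lower bounds we solve a linear problem in the plane, transplant the solution to a neighborhood of each point of $Z$, and glue. From now on $k=m-h$, and all rectangles have sides parallel to the axes. We write $t_+=\max(t,0)$.

\begin{lem}\label{L:rect}
Let $\delta\ge0$. Then $\delta\le\kappa(Q)$ if and only if $\int_R(\delta-Q)_+\le L(R)$ for every rectangle $R$.
\end{lem}

\begin{proof}
Suppose the condition holds, and let $R$ be the bounding rectangle of a convex body $D$. Then $\int_D(\delta-Q)\le\int_R(\delta-Q)_+\le L(R)=L(D)$. Hence $\delta\le\kappa(Q)$. If the condition fails for some $R$, then $D=R\cap\{Q\le\delta\}$ is a convex body with $\int_D(\delta-Q)>L(R)\ge L(D)$, so $\kappa(Q)<\delta$.
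\end{proof}

The next lemma is an instance of max-flow min-cut duality (cf.\ \cite{S}).

\begin{lem}\label{L:flow}
For every $\eta>0$ there is a smooth map $V=(V_1,V_2):\R^2\to[-1,1]^2$ with bounded first derivatives, invariant under translations by $\ker Q$, such that
\[
\Div V\ge(\kappa(Q)-Q)_+-\eta .
\]
\end{lem}

\begin{proof}
If $Q=0$, then $\kappa(Q)=0$ and we take $V=0$. Otherwise put $\rho=(\kappa(Q)-Q)_+$, and let $\varphi\in C_c^\infty(\R^2)$. For almost every $t>0$, the set $\{|\varphi|=t\}$ is a finite union of smooth closed curves. Their bounding rectangles cover $\{|\varphi|>t\}$, and each curve has $\ell^1$-length at least the perimeter of its bounding rectangle. By Lemma~\ref{L:rect}, $\int_{\{|\varphi|>t\}}\rho$ is at most the $\ell^1$-length of $\{|\varphi|=t\}$. Integrating in $t$ and using the coarea formula, we get
\[
\int\rho\,|\varphi|\le\int\big(|\partial_1\varphi|+|\partial_2\varphi|\big).
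\]
By the Hahn--Banach theorem, the functional $\nabla\varphi\mapsto-\int\rho\varphi$ is represented by a measurable map $V^0:\R^2\to[-1,1]^2$. This means that $\Div V^0=\rho$ as distributions.

If $\ker Q$ is a line, replace $V^0$ by a weak-$*$ limit of its averages over translations by longer and longer segments of this line. The equation is preserved, and $V^0$ becomes invariant. Since $\rho$ is uniformly continuous, a mollification of $V^0$ at a small scale has all the required properties.
\end{proof}

\begin{lem}\label{L:glue}
Let $(f,g)$ be proper, and let $\{U_j\}$ be a fixed finite open cover of $Z$. Let $\tau=\tau(\eps)>0$ satisfy $\tau\to0$ and $\eps/\tau\to0$ as $\eps\to0$. Suppose that for small $\eps$ there are smooth functions $u_1^j,u_2^j$ on $U_j$ with
\begin{equation}\label{e:local}
|u_i^j|\le\eps,\qquad |du_i^j|=o(\sqrt\tau),\qquad X_fu_1^j+X_gu_2^j\ge\tau-k .
\end{equation}
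Then there are $F\in C^\infty(M)$, $G\in\Hb$, equal to $f,g$ outside a compact subset of $\bigcup U_j$, such that $\|F-f\|\le\eps$, $\|G-g\|\le\eps$,
\[
\sup\{F,G\}\le m-\tau+o(\tau),\qquad \|\{F,G\}-h\|\to0 .
\]
\end{lem}

\begin{proof}
Fix functions $\chi_j\in C_c^\infty(U_j)$, $\chi_j\ge0$, such that $\chi=\sum\chi_j$ is at most $1$ and equals $1$ near $Z$. Put $u_i=\sum_j\chi_ju_i^j$, $F=f-u_2$ and $G=g+u_1$. Then $|u_i|\le\eps$ and $|du_i|=o(\sqrt\tau)$. The identity
\[
\{F,G\}=h-X_fu_1-X_gu_2+\{u_1,u_2\}
\]
shows that $\|\{F,G\}-h\|\to0$, and that
\[
\{F,G\}\le m-k-\chi(\tau-k)+O(\eps)+o(\tau)=m-\big((1-\chi)k+\chi\tau\big)+o(\tau).
\]
By properness, $k$ is bounded below by a positive constant on $\{\chi<1\}$. So $(1-\chi)k+\chi\tau\ge\tau$ for small $\eps$.

Finally, $G$ differs from $g$ only on a compact set. A trajectory of $G$ escaping in finite time would eventually be a trajectory of $g$, which is impossible. Hence $G\in\Hb$.
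\end{proof}

Let $\kappa_0=\inf_{x\in Z}\kappa(Q_x)$. Since $\Upsilon^+_{f,g}\ge0$, we may assume $\kappa_0>0$. Fix $0<\delta<\kappa_0$, and put $r=\eps^{1/3}$, $\tau=\delta r^2$. We shall solve \eqref{e:local} on a fixed neighborhood of an arbitrary point $x\in Z$. Write $Q=Q_x$, and choose $\lambda\in(0,1)$, $\eta>0$ with $\lambda\kappa(Q)-2\eta\ge\delta$.

Let $T\subset\R^2$ be a complement to $\ker Q$, and let $\Pi:\R^2\to T$ be the projection along $\ker Q$. The Hessian of $k$ at $x$ is non-negative, and its value on $X_w(x)$ is $2Q(w)$. So it is positive definite on the image of $T$ under $w\mapsto X_w(x)$, and the vectors $X_w(x)$ with $w\in\ker Q$ lie in its kernel. Choose coordinates $(v,z)\in T\times\R^{d}$ centered at $x$ such that $X_w(x)=(w,0)$ for $w\in T$, and the $z$-directions are orthogonal to the $v$-directions with respect to the Hessian.

By the implicit function theorem, the equation $\partial_vk=0$ has a smooth solution $v=v_0(z)$ near $x$, with $v_0(0)=0$ and $dv_0(0)=0$. Put $\pi(v,z)=v-v_0(z)$. Taylor's formula in $v$, together with $k(v_0(z),z)\ge0$, gives
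\begin{equation}\label{e:pi}
k\ge\lambda\,Q\circ\pi\ \text{ near }x .
\end{equation}
Moreover, $d\pi(X_w(x))=\Pi w$ for all $w\in\R^2$.

Take $V$ from Lemma~\ref{L:flow}, and define $u_i=\eps\,V_i(\pi/r)$. Then $|u_i|\le\eps$ and $|du_i|=O(r^2)=o(\sqrt\tau)$. The invariance of $V$ gives $dV\circ\Pi=dV$, and $dV$ is bounded. Hence, on a neighborhood of $x$ which does not depend on $\eps$,
\begin{align*}
X_fu_1+X_gu_2&\ge r^2\big((\Div V)(\pi/r)-\eta\big)\\
&\ge r^2\big(\lambda\kappa(Q)-\lambda Q(\pi/r)-2\eta\big)\ \ge\ \delta r^2-\lambda Q(\pi)\ \ge\ \tau-k .
\end{align*}
Here we used $t_+\ge\lambda t$ and \eqref{e:pi}. Finitely many such neighborhoods cover $Z$, so Lemma~\ref{L:glue} gives $\Upsilon^+_{f,g}(\eps)\ge(\delta-o(1))\eps^{2/3}$. This proves the first formula.

For the second formula we may assume that its right-hand side is positive, and we take a smaller $\delta>0$. If $\max h=\|h\|$, apply the construction to $(f,g)$, with all $U_j$ contained in $\{h>0\}$. If $\min h=-\|h\|$, apply it to $(-f,g)$, with all $U_j$ contained in $\{h<0\}$. The two perturbations have disjoint supports, so we can perform them together. On $\{h\ge0\}$ the new bracket lies between $-o(1)$ and $\|h\|-\tau+o(\tau)$, and the symmetric statement holds on $\{h\le0\}$. Thus $\Upsilon_{f,g}(\eps)\ge(\delta-o(1))\eps^{2/3}$.\qed

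\PR{Proof of Proposition \ref{P:values}}
Put $\delta_i=(9a_{ii}/8)^{1/3}$. For $R=[-p_1,p_1]\times[-p_2,p_2]$,
\[
\frac{L(R)+\int_RQ}{|R|}=\sum_{i=1}^2\Big(\frac1{p_i}+\frac{a_{ii}p_i^2}6\Big).
\]
The infimum of the $i$-th term is $\delta_i$, and for $a_{ii}>0$ it is attained at $p_i=(3/a_{ii})^{1/3}$. This proves the right inequality in \eqref{e:values}.

If $a_{12}\ne0$, then $a_{11},a_{22}>0$. At two corners of the optimal rectangle, $Q$ equals $\delta_1+\delta_2+|a_{12}|p_1p_2$. Therefore $\int_R(\delta_1+\delta_2-Q)_+>\int_R(\delta_1+\delta_2-Q)=L(R)$, and $\kappa(Q)<\delta_1+\delta_2$ by Lemma~\ref{L:rect}.

For the remaining claims we use the formula
\begin{equation}\label{e:1d}
\int_\R\big(\delta-\tfrac12at^2\big)_+dt=\tfrac43\sqrt{2\delta^3/a}\qquad(a>0).
\end{equation}
If $a_{12}=0$, then $(\delta_1+\delta_2-Q)_+\le\sum_i(\delta_i-\frac12a_{ii}w_i^2)_+$. By \eqref{e:1d}, the integral of the $i$-th term in $w_i$ is at most $2$. So the integral over any rectangle is at most its perimeter, and $\kappa(Q)=\delta_1+\delta_2$.

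Now let $a_{12}^2=a_{11}a_{22}>0$, and let $\delta$ be the left-hand side of \eqref{e:values}. By \eqref{e:1d}, the integral of $(\delta-Q)_+$ over any line in the $w_i$-direction equals $I_i=2(\sqrt{a_{11}}+\sqrt{a_{22}})/\sqrt{a_{ii}}$. Note that $2/I_1+2/I_2=1$. For a rectangle $R$ with horizontal side $l_1$ and vertical side $l_2$ we get
\[
\int_R(\delta-Q)_+\le\min(l_2I_1,\,l_1I_2)\le2l_1+2l_2 ,
\]
so $\kappa(Q)\ge\delta$. On the other hand, let $R$ be centered at the origin with $l_i=t/\sqrt{a_{ii}}$. One of its diagonals lies in $\ker Q$, and $l_2I_1=L(R)$. For $\delta'>\delta$ we have $\int_R(\delta'-Q)_+=(\delta'/\delta)^{3/2}L(R)-O(1)$ as $t\to\infty$. Hence $\kappa(Q)=\delta$. The case $a_{11}a_{22}=0$ is covered by the case $a_{12}=0$.

Finally, $\kappa$ is an infimum of affine functions of $Q$, so it is concave in $a_{12}$. It is also even in $a_{12}$. Its minimum for given $a_{11},a_{22}$ is therefore attained at $a_{12}^2=a_{11}a_{22}$, which proves the left inequality.\qed

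\PR{Proof of Corollary \ref{C:constants}}
For $a,b\ge0$ we have $(\sqrt a+\sqrt b)^2\ge a+b$ and $(a^{1/3}+b^{1/3})^3\le4(a+b)$. So \eqref{e:values} gives
\[
\big(\tfrac98|\Phi(x)|\big)^{1/3}\le\kappa(Q_x)\le\big(\tfrac92|\Phi(x)|\big)^{1/3}.
\]
Now apply Theorems~\ref{T:upper} and~\ref{T:limit}. The coefficients are optimal by Example~\ref{E:all} below.\qed

\PR{Proof of Theorem \ref{T:exponent}}
Take $x\in Z$ with $N(x)=N$. Then \eqref{e:P} holds with any finite exponent $N'$ such that $2\le N'\le N$, and \eqref{e:D} holds for the unit square once $\delta$ is large. Proposition~\ref{P:key} gives $\Upsilon^+_{f,g}(\eps)=O(\eps^{N'/(N'+1)})$. This proves (b) and the upper bound in (a).

For the lower bound in (a) we again solve \eqref{e:local} near each $x\in Z$. Let $j=N(x)\le N$, and choose $w$ with $\max(|w_1|,|w_2|)=1$ and $X_w^jk(x)\ne0$. Then $X_w(x)\ne0$. Take a small flow box around $x$, with coordinates $(t,z)$ centered at $x$, in which $X_w=\partial_t$, $|\partial_t^jk|\ge b>0$ and $|dk|\le C\sqrt k$.

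For $0<\tau\le1$ and fixed $z$, let $\mu$ be the measure of $\{t:k(t,z)\le2\tau\}$. If $\mu>0$, this set contains $j+1$ points at mutual distances at least $\mu/(2j)$. The absolute value of the $j$-th divided difference of $k$ at these points is at least $b/j!$ and at most $2\tau(j+1)(2j/\mu)^j$. Hence
\[
\mu=O(\tau^{1/j})=O(\tau^{1/N}),
\]
uniformly in $z$. Fix a smooth $\zeta:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put
\[
u(t,z)=\tau\int_0^t\zeta\big(k(t',z)/\tau\big)\,dt',\qquad u_i=w_iu .
\]
Then $X_fu_1+X_gu_2=\partial_tu=\tau\zeta(k/\tau)\ge\tau-k$. Moreover,
\[
|u|=O(\tau^{1+1/N}),\qquad |\partial_tu|\le\tau,\qquad |\partial_zu|=O(\tau^{1/2+1/N}),
\]
because $|\partial_zk|=O(\sqrt\tau)$ where $k\le2\tau$. Cover $Z$ by finitely many such boxes. For a small constant $c>0$, conditions \eqref{e:local} hold in all of them with $\tau=c\,\eps^{N/(N+1)}$. Lemma~\ref{L:glue} completes the proof of (a).

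Part (c) follows from (a) when $N<\infty$. When $N=\infty$, it follows from (b) and the bound $\Upsilon^+_{f,g}(\eps)\ge m\eps/\|f\|$ for small $\eps$, which comes from $F=(1-\eps/\|f\|)f$, $G=g$.\qed

\section{Examples}

\begin{exmp}
Let $M$ be the unit sphere in $\R^3$ with its area form, and let $f=x_1$, $g=x_2$. Then $h=x_3$. At both poles $a_{11}=a_{22}=1$ and $a_{12}=0$, so $\kappa=9^{1/3}$. Therefore
\[
\inf_{\|F-x_1\|\le\eps,\ \|G-x_2\|\le\eps}\|\{F,G\}\|=1-(3\eps)^{2/3}+o(\eps^{2/3}).
\]
\end{exmp}

\begin{exmp}\label{E:all}
Let $M$ be arbitrary. Take Darboux coordinates $(p,q,z)$, with $\{p,q\}=1$ and $z\in\R^{2n-2}$, and an even number $N\ge2$. Choose functions $\alpha,\chi,\theta$ with small compact supports as follows. We require $\alpha'(t)=1-t^N$ near $0$ and $|\alpha'|<1$ away from $0$. The function $\chi$ equals $1$ near the support of $\alpha$. Finally, $\theta(z)=1-|z|^2$ near $0$ and $0\le\theta<1$ away from $0$. Put
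\[
f=\alpha(p)\chi(q)\theta(z),\qquad g=\chi(p)\alpha(q)\theta(z).
\]
Then $h=\alpha'(p)\alpha'(q)\theta(z)^2$, so $|h|$ attains its maximum only at the origin. The flows of the $H_w$ preserve the plane $z=0$, and the origin has type $N$.

Let $N=2$, and consider the pairs $(\lambda f,g/\lambda)$ with $\lambda\ge1$. They have the same bracket $h$, and $a_{11}=2\lambda^2$, $a_{22}=2\lambda^{-2}$, $a_{12}=0$. By Theorem~\ref{T:limit} and Proposition~\ref{P:values}, the ratio of the limit to $\Phi(0)^{1/3}$ equals
\[
\Big(\frac98\Big)^{1/3}\frac{\lambda^{2/3}+\lambda^{-2/3}}{(\lambda^2+\lambda^{-2})^{1/3}} .
\]
This is $(9/2)^{1/3}$ for $\lambda=1$, and tends to $(9/8)^{1/3}$ as $\lambda\to\infty$. So the coefficients in Corollary~\ref{C:constants} cannot be improved.

Now let $N\ge4$ and $\dim M\ge4$. The Hessian of $h$ at the origin is non-zero, so the estimates of \cite{B} give only $\Upsilon^+_{f,g}(\eps)=o(\eps^{2/3})$. By Theorem~\ref{T:exponent}, the true order is $\eps^{N/(N+1)}$. In particular, every exponent $N/(N+1)$ with $N$ even occurs on every symplectic manifold.
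\end{exmp}

\begin{thebibliography}{EP2}

\bibitem[B]{B} {\sc L.\ Buhovsky}, The $2/3$-convergence rate for the Poisson bracket, Geom.\ Funct.\ Anal.\ 19 (2010), 1620--1649; arXiv:0802.3792.

\bibitem[CV]{CV} {\sc F.\ Cardin, C.\ Viterbo}, Commuting Hamiltonians and Hamilton--Jacobi multi-time equations, Duke Math.\ J.\ 144 (2008), 235--284.

\bibitem[EP1]{EP1} {\sc M.\ Entov, L.\ Polterovich}, $C^0$-rigidity of Poisson brackets, Contemp.\ Math.\ 512 (2010), 25--32; arXiv:0712.2913.

\bibitem[EP2]{EP2} {\sc M.\ Entov, L.\ Polterovich}, $C^0$-rigidity of the double Poisson bracket, Int.\ Math.\ Res.\ Not.\ (2009), 1134--1158; arXiv:0807.4275.

\bibitem[LM]{LM} {\sc F.\ Lalonde, D.\ McDuff}, The geometry of symplectic energy, Ann.\ of Math.\ 141 (1995), 349--371; arXiv:math/9306216.

\bibitem[P]{P} {\sc L.\ Polterovich}, The Geometry of the Group of Symplectic Diffeomorphisms, Birkh\"auser, Basel, 2001.

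\bibitem[S]{S} {\sc G.\ Strang}, Maximal flow through a domain, Math.\ Programming 26 (1983), 123--143.

\bibitem[Z]{Z} {\sc F.\ Zapolsky}, Quasi-states and the Poisson bracket on surfaces, J.\ Mod.\ Dyn.\ 1 (2007), 465--475.

\end{thebibliography}
\end{document}
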